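# Few models and good frames in a.e.c., without categoricity

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

This paper is about the following question.

**0.1 Question.** Suppose an abstract elementary class (a.e.c.) $\mathfrak K$ does not have the maximal number of models in large cardinals. Does it contain a class with amalgamation and a superstable notion of non-forking?

For first-order theories the answer is yes, and this is the first step toward the main gap [Sh:c].

For arbitrary a.e.c., the known constructions start from categoricity or its variant, solvability. In [Sh 734, 4.10] Shelah obtains from such an assumption a good $\lambda$-frame on a class of Ehrenfeucht–Mostowski models, for suitable $\lambda$ of cofinality $\aleph_0$. The eventual categoricity conjecture, which motivated that work, is proved in [OAI]. There, amalgamation in all finite dimensions is derived from categoricity in unboundedly many cardinals. Earlier, [ShVa] derived it from categoricity together with large cardinals, or together with amalgamation and weak GCH. Closest to 0.1 is [Sh 893], where having fewer than $\lambda$ models in $\lambda$ gives arbitrarily large extensions.

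We assume only that the number of models is not maximal. We assume no amalgamation, joint embedding or tameness, and we allow maximal models.

**0.2 Notation.** 1) $\dot I(\lambda,\mathfrak K)$ is the number of models of cardinality $\lambda$ up to isomorphism. We say $\mathfrak K$ has *few models* if for every $\theta$ there is $\mu=\mu^\theta$ with $\dot I(\mu^+,\mathfrak K)<2^{\mu^+}$.

2) A *blueprint* for $\mathfrak K$ is a functor $F$ from linear orders to $\mathfrak K$ such that $I\subsetneq J$ implies $F(I)<_{\mathfrak K}F(J)$, and $F(I)=\bigcup\{F(s):s\subseteq I\text{ finite}\}$. Let $|F|=\|F(\omega)\|$. Then $\|F(I)\|=|I|$ when $|I|\ge|F|$. Blueprints exist if $\mathfrak K$ has arbitrarily large models [Sh 734, 0.9].

3) "Fixes" means pointwise, and "preserves" means setwise.

**0.3 Theorem (ZFC).** *Let $\mathfrak K$ be an a.e.c. with few models and let $F$ be a blueprint for it. There are a blueprint $G$ for $\mathfrak K$, with $F(\emptyset)\le_{\mathfrak K}G(\emptyset)$, and a cardinal $\kappa>|G|$ such that the following hold.*

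*(a) $G(I)\cong G(J)$ whenever $|I|=|J|$. In fact every bijection $I\to J$ lifts to an isomorphism. Also $G(I_1)\cap G(I_2)=G(I_1\cap I_2)$ for $I_1,I_2\subseteq I$.*

*(b) (Uniqueness in every dimension.) Let $\mu\ge\kappa$ and $k\le n<\omega$. Let $A_0,\dots,A_{n-1}\subseteq A$ have all $2^n$ Boolean atoms of cardinality $\mu$. For $i<k$ let $f_i$ be an automorphism of $G(A_i)$ preserving $G(A_i\cap A_j)$ for all $j<n$. If the $f_i$ agree on common parts of their domains, then their union extends to an automorphism of $G(A)$ preserving every $G(A_j)$.*

*(c) For $\mu>\kappa$ let $K^G_\mu$ be the class of copies of $G(\mu)$. It has a partial order $\trianglelefteq$ which implies $\le_{\mathfrak K}$ and satisfies the axioms of a $\mu$-a.e.c., except possibly those on unions of chains. It has amalgamation and no maximal models, and it is stable and $\kappa$-tame. It has a non-forking relation satisfying invariance, monotonicity, uniqueness, extension, transitivity and symmetry.*

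**0.4 Theorem.** *In addition, assume that*
$$\mathbf C=\{\nu:\square_\nu\text{ holds and }\dot I(\nu^+,\mathfrak K)<2^{\nu^+}\}$$
*is unbounded. Let $\chi>\kappa$ be a limit of members of $\mathbf C$ with $\operatorname{cf}(\chi)=\aleph_0$. Then $(K^G_\chi,\trianglelefteq)$ is a categorical $\chi$-a.e.c. and carries a type-full good $\chi$-frame.*

**0.5 Conclusion.** *Assume that $0^\#$ does not exist. Every a.e.c. $\mathfrak K$ with arbitrarily large models satisfies at least one of the following.*

*(a) For some $\theta$, $\dot I(\mu^+,\mathfrak K)=2^{\mu^+}$ for every singular $\mu=\mu^\theta$.*

*(b) There are $G$ as in 0.3 and a closed unbounded class such that, for every $\chi$ of cofinality $\aleph_0$ in it, $K^G_\chi$ carries a type-full good $\chi$-frame.*

So categoricity can be replaced by non-maximality in the good frame theorem. The result has three limitations. Closure under unions uses squares, and we do not know whether they are needed. We prove that closure only in cofinality $\aleph_0$. The order $\trianglelefteq$ may be stronger than $\le_{\mathfrak K}$, unlike in [Sh 734].

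The main point is that 0.3 needs only the failure of an order property. It uses no superstability, geometry or weak diamond.

Several ideas are borrowed. Claim 1.4 adapts Shelah's coding by cuts [Sh:c, VIII]. Averages at cardinals of countable cofinality come from [Sh 734, §1]. The commutator in 3.1 comes from [BHHKK], where a pregeometry guarantees that automorphisms preserve the faces. Our work is to manage without one. Trading dimension for cardinality in 4.2 goes back to [Sh 87b]. The use of non-reflecting sets in 6.2 follows the approach to non-smoothness in [BlSh].

## §1 The order property

We fix a blueprint $F$. Linear orders will be given nested convex blocks, each belonging to one of $n$ directions.

**1.1 Definition.** 1) An *$n$-tree* is a rooted tree of finite height in which the children of each node are linearly ordered. Each node other than the root is either a *point*, which has no children, or has a label $i<n$ and is called an *$i$-node*. No label occurs twice on a branch. A *subtree* contains the root and is closed under parents. A $0$-tree is just a linear order.

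2) The *forest below* a node consists of its proper descendants. We get $Y^i$ from $Y$ by deleting each $i$-node together with the forest below it. We get $Y/i$ by deleting each $i$-node and putting its children in its place. Both are regarded as $(n-1)$-trees, and $Y^i\subseteq Y/i$.

3) $F(Y)$ is $F$ applied to the lexicographically ordered set of points of $Y$. So $F(Y/i)=F(Y)$. We let $F_n(Y)$ be $F(Y)$ expanded by the predicates $P_i=F(Y^i)$ for $i<n$. A *support* of a tuple is a subtree $Z$ such that $F(Z)$ contains the tuple.

4) A *gap* of $Z$ is a node of $Z$ together with a cut of its children. If $Z\subseteq Y$, each node of $Y\setminus Z$ whose parent is in $Z$ *lies in* a gap of $Z$.

The class of $n$-trees has disjoint amalgamation. So for uncountable regular $\theta$ there are *$\theta$-saturated* $n$-trees $W$: every extension of size $<\theta$ of a subtree $Y\subseteq W$ embeds in $W$ over $Y$. By back and forth, the $\mathbb L_{\infty,\theta}$-type in $F_n(W)$ of a tuple from $F(Y)$, with $|Y|<\theta$, does not depend on the $\theta$-saturated $W\supseteq Y$.

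**1.2 Definition.** Let $\bar a$ be from $F(Y)$ and $\bar b$ from $F(Z)$, where $Y,Z$ are $n$-trees.

1) $\bar a\equiv\bar b$ means that these $\mathbb L_{\infty,\theta}$-types agree for all large $\theta$. We write $\equiv_i$ for the same relation computed in $Y/i$ and $Z/i$.

2) When $Y=Z$, $\bar a\sim_i\bar b$ means that $\bar a\bar c\equiv_i\bar b\bar c$ for all $X\supseteq Y$ and all $\bar c$ from $F(X^i)$.

By amalgamation, these relations do not depend on the supports chosen. We also have:

$(E)$ If $\bar a\equiv\bar b$ and $\bar c$ is from $F(Y)$, then $\bar a\bar c\equiv\bar b\bar d$ for some $\bar d$ from some $F(Z')$, where $Z'\supseteq Z$ and $|Z'\setminus Z|\le|\bar c|+\aleph_0$.

[Why? For each large $\theta$ some such $(Z',\bar d)$ works for $\mathbb L_{\infty,\theta}$. These pairs form a set up to isomorphism over $Z$. So one of them works for unboundedly many $\theta$.]

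**1.3 Definition.** Let $Y=A\cup B$ be an amalgam of $n$-trees with $A\cap B=Z$. We say $A$ is *unsplit* in $Y$ if no node of $B\setminus Z$ is a sibling lying between two nodes of $A\setminus Z$ that are in the same gap of $Z$.

$F$ is *$n$-stable* if, for all $Z,A,B$, the $\equiv$-class of $\bar a\bar b$ is the same in all amalgams in which $A$ is unsplit. Here $\bar a$ and $\bar b$ list $F(A)$ and $F(B)$. *Stable* means $0$-stable.

**1.4 Claim.** *If $F$ is not stable, then there is $\theta$ such that $\dot I(\mu^+,\mathfrak K)=2^{\mu^+}$ whenever $\mu=\mu^\theta$.*

*Proof.* Let the linear orders $Z,A,B$ witness the failure. For a gap $g$ of $Z$, let $A_g,B_g$ be the parts lying in it. One permitted amalgam puts $A_g$ before $B_g$ for every $g$. Some permitted amalgam gives a different type. Write it as $B_g^-+A_g+B_g^+$ in each gap.

Let $R=Z\cup\bigcup_gB_g^+$ and $N_g=A_g+B_g^-$, and let $\bar c$ list $F(R\cup\bigcup_gN_g)$. Replacing each $N_g$ by two consecutive copies gives tuples $\bar c^0,\bar c^1$. Taking $A$ from one copy and $B$ from the other produces the two amalgams. Hence $\bar c^0\bar c^1\not\equiv\bar c^1\bar c^0$.

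So there are a regular $\theta>|A|+|B|+|F|$ and $\varphi\in\mathbb L_{\infty,\theta}$ such that $\varphi(\bar c^0,\bar c^1)\wedge\neg\varphi(\bar c^1,\bar c^0)$ holds over $\theta$-saturated orders.

Let $\mu=\mu^\theta$ and $\lambda=\mu^+$. For $S\subseteq\{\delta<\lambda:\operatorname{cf}\delta=\theta\}$ let $L_S=\sum_{\alpha<\lambda}L_\alpha$. Here $L_\alpha$ is $\theta$-saturated of size $\mu$, with coinitiality $\theta$ if $\alpha\in S$ and $\theta^+$ otherwise.

Take a $\theta$-saturated order $J^0\supseteq R$ of size $\mu$, with a point $r_g$ in the cut of $R$ belonging to $N_g$. Insert a copy of $L_S$, called *column $g$*, immediately after each $r_g$. The resulting order $J_S$ is $\theta$-saturated. Placing $N_g$ in the summand $L_\alpha$ of column $g$, for all $g$, gives a copy $\bar c_\alpha$ of $\bar c$.

It suffices to show that $F(J_S)\not\cong F(J_{S'})$ when $S\setminus S'$ is stationary. Suppose $h$ is an isomorphism. By Fodor's lemma and $\mu^\theta=\mu$, there is a stationary $T$ with the following properties.

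- For $\alpha\in T$, the tuple $\bar d_\alpha=h(\bar c_\alpha)$ has a support $R'\cup Q_\alpha$ of size $<\theta$.
- $R'$ is fixed, and lies in $J^0$ together with the summands below $\min T$.
- $Q_\alpha$ lies in the summands from $\alpha$ up to, but excluding, the next member of $T$.
- These supports are isomorphic over $R'$ by maps that respect the columns and match the tuples $\bar d_\alpha$.

Choose $\delta\in S\setminus S'$ which is the limit of an increasing sequence $\langle\alpha_j:j<\theta\rangle$ from $T$. In the $\delta$-th summands of $J_S$, place a decreasing coinitial sequence of copies of the $N_g$. This gives tuples $\bar c^*_i$ for $i<\theta$. Do the same in $J_{S'}$ with copies of $Q_{\alpha_0}$. This gives $\bar d^*_k$ for $k<\theta^+$. Comparing order types, we get:

$(*)$ For any $\bar x$ of length $<\theta$, the tuples $\bar x\bar c_{\alpha_j}$ and $\bar x\bar c^*_i$ have the same $\mathbb L_{\infty,\theta}$-type for all large $j,i$. The same holds for $\bar d_{\alpha_j}$ and $\bar d_k^*$.

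Fix $i$. We have $\varphi(\bar d_{\alpha_j},h\bar c_i^*)$ for all $j$, hence $\varphi(\bar d^*_k,h\bar c_i^*)$ for all large $k$. Choose one $k<\theta^+$ that works for every $i<\theta$.

On the other hand, $\neg\varphi(\bar d_k^*,\bar d_{\alpha_j})$ for all $j$, because this pair has the order type of $(\bar d_{\alpha_{j+1}},\bar d_{\alpha_j})$. Applying $h^{-1}$ and $(*)$ gives $\neg\varphi(\bar d_k^*,h\bar c_i^*)$ for all large $i$. This is a contradiction. $\square_{1.4}$

## §2 Extending from one face

**2.1 Definition.** 1) For infinite $\rho\le\theta$, we say $\theta$ is *adequate* for $\rho$ if the following hold for all $n$ and all tuples $\bar a,\bar b$ of length $\le\rho$.

- If $\bar a\not\equiv\bar b$, then their $\mathbb L_{\infty,\theta^+}$-types differ.
- If $\bar a\not\sim_i\bar b$, then this has a witness $\bar c$ of length $\le\theta$.

Lengths are measured by cardinality. Such pairs have supports of size $\le\rho$, so they form a set up to isomorphism. Hence every large enough $\theta$ is adequate for $\rho$.

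2) $\chi$ is *closed* (for $F$) if it is a strong limit of cofinality $\aleph_0$, $\chi>|F|$, and each infinite $\rho<\chi$ has an adequate $\theta<\chi$. There are arbitrarily large closed cardinals. Fix one.

3) Let $W=\bigcup_{m<\omega}W_m$ be an increasing union of $n$-trees of size $<\chi$. A subset of $W$ or of $F(W)$ is *bounded* if it is contained in some $W_m$ or $F(W_m)$. Bounded tuples are also required to have length $<\chi$. An isomorphism is *bounded* if it and its inverse send bounded sets to bounded sets.

4) $W$ is *special* if every extension of size $<\chi$ of a bounded subtree embeds over it onto a bounded subtree.

In §2 and §3, $W$ is a special $n$-tree, and $\operatorname{Aut}$ denotes the group of bounded automorphisms.

**2.2 Observation.** *1) Special $n$-trees exist. An isomorphism between bounded subtrees of two of them extends to a bounded isomorphism.*

*2) $W^i$ and $W/i$ are special. A bounded subset of $P_i$ has a bounded support inside $W^i$, and $P_i\cap P_j=F(W^i\cap W^j)$. So $P_i$, with the traces of the other predicates, is $F_{n-1}(W^i)$.*

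*3) Bounded tuples are $\equiv$-equivalent if and only if they are conjugate under $\operatorname{Aut}(F_n(W))$.*

*Proof.* 1) Use that $\chi$ is a strong limit, and go back and forth.

2) The case of $W^i$ is clear. For $W/i$, take a bounded $Y$ in which every $i$-node has a child, and an extension of $Y/i$. Reinsert each $i$-node as the parent of the convex hull of its old children. Then embed the result in $W$ over $Y$.

For bounded $Y$, take a support $Z\subseteq W^i$ of $F(Y)\cap P_i$ of size $<\chi$, and embed $Y\cup Z$ boundedly over $Y$. This gives the bounded support.

If $x$ has finite supports $Y\subseteq W^i$ and $Z\subseteq W^j$, embed $(Y\cup Z)/i$ in $W^i$ over $Y$. This fixes $x$ and moves $Z/i$ into $W^i\cap W^j$.

3) One direction is a back and forth using $(E)$. For the other, take an adequate $\theta<\chi$. Over a $\theta^+$-saturated tree, consider the pairs of tuples of length $\le\theta$ which become conjugate when a common support is embedded boundedly in $W$. These pairs form a back and forth system. $\square_{2.2}$

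For the rest of this section fix $i<n$, and write $P=P_i$ and $\sim$ for $\sim_i$.

**2.3 Definition.** A tree $Y$ is *padded* if each $i$-node has points as its first child, last child, immediate left sibling and immediate right sibling. Then distinct $i$-nodes lie in distinct gaps of $Y^i$.

For padded $Y$, form $Y[\theta^+]$ by inserting, immediately to the left of each $i$-node, $\theta^+$ consecutive copies of the forest below it. Then $Y^i$ together with the $\alpha$-th copies is isomorphic to $Y/i$ over $Y^i$.

Suppose $\bar a$ has a padded bounded support $Y$, and $\theta<\chi$. Embed $Y[\theta^+]$ boundedly in $W$ over $Y$. The resulting copies $\langle\bar a_\alpha:\alpha<\theta^+\rangle$ of $\bar a$ lie in $P$. We call them a *$\theta$-base* of $\bar a$.

**2.4 Claim.** *Assume $F$ is $(n-1)$-stable. All tuples below are bounded.*

*1) Let $\langle\bar a_\alpha\rangle$ be a $\theta$-base of $\bar a$, and let $\bar b$ from $P$ have length $\le\theta$. Then $\bar a\bar b\equiv_i\bar a_\alpha\bar b$ for all but at most $\theta$ many $\alpha$.*

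*2) Let $f\in\operatorname{Aut}(P)$, and suppose $\bar a\bar b\equiv_i\bar c\,f(\bar b)$ for all $\bar b$ from $P$. Then some $g\in\operatorname{Aut}(F_n(W))$ extends $f$ and maps $\bar a$ to $\bar c$. In particular every $f$ extends, and tuples $\bar a\sim\bar c$ are conjugate by an automorphism fixing $P$.*

*3) Let $\theta$ be adequate for the length of $\bar a$. If $g\in\operatorname{Aut}(F_n(W))$ maps a $\theta$-base of $\bar a$ termwise to a $\theta$-base of $\bar c$, then $g\bar a\sim\bar c$.*

*Proof.* 1) Let $B\subseteq W^i$ be the union of $Y^i$ and a support of $\bar b$ of size $\le\theta$. In its amalgam with $B$ over $Y^i$, the tree $Y/i$ is unsplit. For all but at most $\theta$ many $\alpha$, the $\alpha$-th copy of $Y/i$ also meets $B$ exactly in $Y^i$ and is unsplit. Apply stability.

2) It is enough to add a given $\bar d$ to $\bar a$ and some $\bar e$ to $\bar c$ while keeping the hypothesis. Alternating this with the same step for $f^{-1}$ gives $g$ in $\omega$ steps. The map $g$ extends $f$, so it preserves $P$.

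Let $\theta<\chi$ be adequate for the length of $\bar a\bar d$. We shall find $\bar e_\theta$ such that

$(*)_\theta$ $\quad\bar c\,\bar e_\theta\,\bar b\equiv_i\bar a\,\bar d\,f^{-1}(\bar b)$ for all $\bar b$ from $P$ of length $\le\theta$.

This suffices. For $\theta<\theta'<\chi$, adequacy gives $\bar c\bar e_\theta\sim\bar c\bar e_{\theta'}$. So $\bar e_\theta$ works for all bounded $\bar b$.

Let $\langle\bar x_\alpha:\alpha<\theta^+\rangle$ be a $\theta$-base of $\bar a\bar d$. Let $Z_1$ be a bounded support, of size $\le\theta^+$, of $\bar c$ and all the $f\bar x_\alpha$. Let $Z\supseteq Z_1$ be a bounded $\theta^{++}$-saturated subtree, and let $\bar b^*$ list $F(Z^i)$. By $(E)$ there are an extension $Z'$ of $Z/i$ by at most $\theta$ *new* nodes, and $\bar e$ from $F(Z')$, such that
$$\bar c\,\bar e\,\bar b^*\equiv_i\bar a\,\bar d\,f^{-1}(\bar b^*).$$

We make $Z'$ into an $n$-tree extending $Z$, with every new node below an $i$-node. Consider a gap of $Z/i$ containing new nodes.

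- If its parent is below an $i$-node of $Z$, do nothing.
- If it lies between two children of one $i$-node, make the new nodes in it children of that node.
- Otherwise insert a fresh $i$-node as their parent.

Embed this tree boundedly in $W$ over $Z$. We show that $\bar e$ now satisfies $(*)_\theta$.

Choose a subtree $Z_0$ with $Z_1\subseteq Z_0\subseteq Z$ and $|Z_0|\le\theta^+$. We require that $Z_0/i$ together with the new nodes is a support $A$ of $\bar e$. We also require that new nodes in different gaps of $Z/i$ lie in different gaps of $Z_0/i$.

Given $\bar b$, let $B$ be the union of $Z_0$ and a support of $\bar b$ in $W^i$ of size $\le\theta$. By saturation, copy $(B,\bar b)$ over $Z_0$ to $(B',\bar b')$ inside $Z$.

Then $A$ is unsplit in both $A\cup B/i$ and $A\cup B'/i$. For $B$ the reason is that the new nodes of a gap lie below a single $i$-node. For $B'$ the reason is that $B'\subseteq Z$. Hence
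$$\bar c\bar e\bar b\equiv_i\bar c\bar e\bar b'\equiv_i\bar a\bar d\,f^{-1}(\bar b').$$

Also $f(\bar x_\alpha)\bar b\equiv_if(\bar x_\alpha)\bar b'$ for every $\alpha$, since $B\cong B'$ over $Z_1$. Applying $f^{-1}$ and then part (1) gives $\bar a\bar d\,f^{-1}(\bar b)\equiv_i\bar a\bar d\,f^{-1}(\bar b')$. This proves $(*)_\theta$.

3) For $\bar b$ from $P$ of length $\le\theta$ and a suitable $\alpha$, part (1) gives
$$g(\bar a)\bar b\equiv_i\bar a\,g^{-1}(\bar b)\equiv_i\bar a_\alpha\,g^{-1}(\bar b)\equiv_i\bar c_\alpha\bar b\equiv_i\bar c\bar b.$$
Now use adequacy. $\square_{2.4}$

**2.5 Claim.** *If $F$ is stable, then it is $n$-stable for every $n$.*

*Proof.* We use induction on $n$. Let $Y,Y'$ be amalgams of the $n$-trees $A,B$ over $Z$, with $A$ unsplit in both. Let $\bar x,\bar x'$ be the two tuples to be compared. Take $\theta$ adequate for their length, and a closed $\chi$ above all these sizes.

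Pad $Y$ and $Y'$ by adding four new points at each $i$-node. Put these points in those of $Z,A,B$ that contain the node. Then $A$ is still unsplit.

Moreover, $Y[\theta^+]^i$ is an amalgam of $A[\theta^+]^i$ and $B[\theta^+]^i$ over $Z[\theta^+]^i$ in which the first is unsplit. Indeed, for an $i$-node in $Z$, each copy begins and ends with a point of $Z[\theta^+]$, so no occupied gaps merge. For an $i$-node outside $Z$, the copies lie between its two padding siblings. The same holds for $Y'$.

By the induction hypothesis, the two $\theta$-bases of $\bar x$ and $\bar x'$ are $\equiv_i$-equivalent as long tuples. Embed both trees boundedly in $W$. By 2.2(3), some $f\in\operatorname{Aut}(P)$ maps the first base to the second. Extend $f$ to $g$ by 2.4(2). Then $g\bar x\sim\bar x'$ by 2.4(3). So $\bar x$ and $\bar x'$ are conjugate, and $\bar x\equiv\bar x'$. $\square_{2.5}$

## §3 Extending from several faces

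In §3–§6, $F$ is stable. Let $\Gamma_k=\bigcup_{j<k}P_j$. A *$\Gamma_k$-automorphism* is a permutation of $\Gamma_k$ which restricts to a member of $\operatorname{Aut}(P_j)$ for each $j<k$.

**3.1 Main Claim.** *Let $k\le n$.*

*(a) Every $\Gamma_k$-automorphism extends to a member of $\operatorname{Aut}(F_n(W))$.*

*(b) For every bounded $\bar a$ there is a bounded tuple $\bar b$ from $\Gamma_k$ such that every $\Gamma_k$-automorphism fixing $\bar b$ has such an extension fixing $\bar a$.*

*Proof.* We use induction on $k$. The case $k=0$ is trivial. Assume the claim for $k<n$. Put $i=k$, $\Lambda=\Gamma_k$ and $P=P_i$. Let $\mathbf G$ be the subgroup of $\operatorname{Aut}(F_n(W))$ fixing $\Lambda$.

Say that a bounded $B\subseteq P$ *controls* $\bar a$ if the following hold.

- $B$ contains the entries of $\bar a$ that lie in $P$.
- For every $g\in\mathbf G$ fixing $B$, some $g'\in\mathbf G$ fixes $\bar a$ and agrees with $g$ on $P$.

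The empty set controls the empty tuple. If $B$ controls $\bar a$ and $g\in\mathbf G$, then $gB$ controls $g\bar a$.

$(*)_1$ *Every bounded $\bar a$ is controlled by some $B$.*

[Why? Let $Y$ be a padded bounded support of $\bar a$, and let $\rho=|Y|+|\bar a|+\aleph_0$. Immediately to the left of each $i$-node of $Y$, add a twin of that node and of the forest below it. Realize this boundedly in $W$. The twins carry a copy $\bar a'$ of $\bar a$. By stability, as in 2.4(1), $\bar a\sim\bar a'$.

Let $\bar b$ from $\Lambda$ be given by the induction hypothesis (b) for $\bar a\bar a'$. Let $Y^+$ be a bounded support of $\bar b$ which contains $Y$ and the twins, and in which each $i$-node has a child.

Replace each $i$-node of $Y^+\setminus Y$, together with its forest, by $\rho^+$ consecutive copies of that forest. Embed the result boundedly in $W$ over $Y$. Let $X_\alpha$ be the subtree which keeps only the $\alpha$-th copies. Then $X_\alpha/i\cong Y^+/i$ over $Y/i$. Let $\bar a'_\alpha,\bar b_\alpha$ be the images of $\bar a',\bar b$. Note that $\bar a'_\alpha$ lies in $P$ and $\bar b_\alpha$ lies in $\Lambda$.

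Let $B$ consist of the entries of a $\theta$-base of $\bar a^\frown\langle\bar b_\alpha:\alpha<\rho^+\rangle$, for an adequate $\theta<\chi$, together with the entries of $\bar a$ in $P$.

Suppose $g\in\mathbf G$ fixes $B$, and put $\bar c=g\bar a$. By 2.4(3), for every $\alpha$,
$$\bar a\,\bar a'_\alpha\,\bar b_\alpha\sim\bar c\,\bar a'_\alpha\,\bar b_\alpha.\tag{1}$$

Let $Z\supseteq Y$ be a bounded support of $\bar c$ of size $\le\rho$. Choose $\alpha$ such that no node of $Z$ belongs to an $\alpha$-th copy, or lies between two roots of one.

In $X=Z\cup X_\alpha$, put back an $i$-node above each $\alpha$-th copy. This gives an $n$-tree $X'$ with $X'/i=X/i$. It contains both $Z$ and a copy of $Y^+$ over $Y$ as subtrees.

Relation (1) remains true in $X'$. Indeed, if $X''\supseteq X'$, then removing the restored nodes from $X'\cup(X'')^i$ gives an extension of $X$ whose $i$-face contains $(X'')^i$.

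Embed $X'$ boundedly in $W$ over $Z$. This does not move $\bar a$ or $\bar c$. Let $\bar a'',\bar b''$ be the images of $\bar a'_\alpha,\bar b_\alpha$. The new copy of $Y^+$ is conjugate to $Y^+$ over $Y$. Therefore:

- (i) $\bar a\,\bar a''\bar b''\sim\bar c\,\bar a''\bar b''$;
- (ii) $\bar a\sim\bar a''$;
- (iii) $\bar b''$ is as in the induction hypothesis (b) for $\bar a\bar a''$.

By (i) and 2.4(2), some $\tau\in\operatorname{Aut}(F_n(W))$ maps $\bar a$ to $\bar c$ and fixes $\bar a''\bar b''$. By (iii), $\tau\restriction\Lambda$ has an extension $\tau'$ fixing $\bar a\bar a''$. Thus $\sigma=\tau(\tau')^{-1}$ belongs to $\mathbf G$, maps $\bar a$ to $\bar c$, and fixes $\bar a''$. By (ii), some $\pi\in\operatorname{Aut}(F_n(W))$ fixes $P$ and maps $\bar a$ to $\bar a''$.

Put $\eta=\sigma\pi^{-1}\sigma^{-1}\pi$. Then $\eta\bar a=\bar c$. The map $\eta$ fixes $\Lambda$, because $\sigma$ fixes it and $\pi$ preserves it. It fixes $P$, because $\pi$ fixes it and $\sigma$ preserves it. So $g'=\eta^{-1}g$ is as required.]

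$(*)_2$ *If $f\in\operatorname{Aut}(P)$ fixes $\Lambda\cap P$ and $\bar d$ from $P$ is bounded, then some $g\in\mathbf G$ agrees with $f$ on $\bar d$.*

[Why? Let $\bar b$ from $\Lambda$ be given by the induction hypothesis (b) for $\bar d$. Every $\theta$-base of $\bar b$ lies in $\Lambda\cap P$, so $f$ fixes it. By 2.4(2) and (3), $f$ has an extension $\hat f$ fixing $\bar b$. Let $\tau$ extend $\hat f\restriction\Lambda$ and fix $\bar d$. Take $g=\hat f\tau^{-1}$.]

$(*)_3$ *If $B$ controls $\bar a$ and $f\in\operatorname{Aut}(P)$ fixes $B\cup(\Lambda\cap P)$, then $f$ extends to a member of $\mathbf G$ fixing $\bar a$.*

[Why? Call $(g,\bar c)$ *good* if $g\in\mathbf G$ agrees with $f$ on a set controlling $\bar c$. The pair $(\mathrm{id},\bar a)$ is good.

Let $(g,\bar c)$ be good, as witnessed by $C$. Let $\bar c'$ extend $\bar c$, and let $C'$ control $\bar c'$. By $(*)_2$ choose $g_1\in\mathbf G$ agreeing with $f$ on $C\cup C'$. As $g^{-1}g_1$ fixes $C$, some $g'\in\mathbf G$ agrees with it on $P$ and fixes $\bar c$. Then $(gg',\bar c')$ is good, and $gg'$ agrees with $g$ on $\bar c$.

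The pair $(g^{-1},g\bar c)$ is good for $f^{-1}$, so the range can be enlarged in the same way. Go back and forth for $\omega$ steps.]

Now let $f$ be a $\Gamma_{k+1}$-automorphism. Extend $f\restriction\Lambda$ to $g$ by the induction hypothesis. Apply $(*)_3$ to $g^{-1}f\restriction P$ with the empty tuple, and compose with $g$. This proves (a).

For (b), let $B$ control $\bar a$. Let $\bar b$ from $\Lambda$ be given by the induction hypothesis for $\bar a$ together with $B$. If $f$ fixes $B$ and $\bar b$, we can choose $g$ fixing $\bar a$ and $B$. Then apply $(*)_3$ with $\bar a$. $\square_{3.1}$

## §4 Models indexed by sets

A *lift* of a bijection $\pi:I\to J$ is an isomorphism $G(I)\to G(J)$ mapping $G(X)$ onto $G(\pi X)$ for every $X\subseteq I$.

**4.1 Claim.** *There is a blueprint $G$ for $\mathfrak K$ with $F(\emptyset)\le_{\mathfrak K}G(\emptyset)$ which commutes with finite intersections. Every bijection $\pi$ has a lift which agrees with $G(\pi\restriction X)$ whenever $\pi\restriction X$ preserves order.*

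*Proof.* Fix a cardinal closed for $F$. For each $n$ let $C_n$ be $F_n$ of a special $n$-tree. We choose bounded isomorphisms $e^n_i$ from $C_{n-1}$ onto the face $P_i$ of $C_n$, matching the remaining labels in increasing order. We require
$$e^n_i\,e^{n-1}_j=e^n_j\,e^{n-1}_{i-1}\qquad(j<i<n).\tag{2}$$

We use induction on $n$ and then on $i$. Equation (2) prescribes $e^n_i$ on the faces $P_j$ of $C_{n-1}$ with $j<i$. For $l<j<i$, the intersection $P_l\cap P_j$ is the range of $e^{n-1}_je^{n-2}_l=e^{n-1}_le^{n-2}_{j-1}$. Composed with this map, both prescriptions equal $e^n_le^{n-1}_{j-1}e^{n-2}_{i-2}$, by earlier instances of (2). So they are compatible. After identifying $P_i$ with $C_{n-1}$, they form a $\Gamma_i$-automorphism, which extends by 3.1(a).

By (2), these maps define a functor on finite linear orders, with values the reducts of the $C_n$ in $\mathfrak K$. A subset $u\subseteq n$ goes to $\bigcap_{i\notin u}P_i$. Extend the functor by directed unions to get $G$. It commutes with finite intersections. It is a blueprint, since $P_0\ne C_1$.

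Given $\pi$, choose bounded isomorphisms $g_s:G(s)\to G(\pi s)$ for finite $s$, by induction on $|s|$, increasing with $s$. If $\pi\restriction s$ preserves order, take $G(\pi\restriction s)$. Otherwise the earlier maps define an isomorphism on the union of the faces. Permuting the labels of a special tree gives a special tree, so 3.1(a) extends this isomorphism. The union of the $g_s$ is the lift. $\square_{4.1}$

This proves 0.3(a), and from now on we apply $G$ to sets.

The blueprint $G$ is stable. Given two amalgams of $A$ and $B$, put them inside $\theta$-saturated orders of the same larger cardinality. Then lift a bijection that is the identity on $A\cup B$.

So §2 and §3 apply to $G$. Fix a cardinal $\kappa$ which is closed for $G$.

**4.2 Claim.** *Clause 0.3(b) holds.*

*Proof.* We use induction on $\mu$, for all $n,k$ together.

Let $\mu=\kappa$. By closing under supports, write $A=\bigcup_{m<\omega}B_m$, increasing, with $|B_m|<\kappa$ and each $f_i$ preserving $G(B_m\cap A_i)$. Let $W$ be a special $n$-tree for $\kappa$.

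Go back and forth on each Boolean atom. This gives a bijection from the points of $W$ onto $A$ which maps the points of $W^i$ onto $A_i$. Under it, the bounded sets correspond exactly to the subsets of the $B_m$. A lift of this bijection turns $\bigcup f_i$ into a $\Gamma_k$-automorphism. Apply 3.1(a) for $G$.

Let $\mu>\kappa$. Write $A$ as an increasing continuous union $\bigcup_{\alpha<\mu}B_\alpha$, with $|B_\alpha|=\kappa+|\alpha|$ and each $f_i$ preserving $G(B_\alpha\cap A_i)$. Arrange that every atom has $\kappa$ members in $B_0$ and $|B_\alpha|$ members in $B_{\alpha+1}\setminus B_\alpha$.

We build an increasing continuous sequence of suitable automorphisms $g_\alpha$ of $G(B_\alpha)$. The induction hypothesis gives $g_0$. For $g_{\alpha+1}$, apply it in dimension $n+1$ to the subsets $A_i\cap B_{\alpha+1}$ and $B_\alpha$ of $B_{\alpha+1}$. The given maps are the restrictions of the $f_i$ together with $g_\alpha$. $\square_{4.2}$

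## §5 Amalgamation and non-forking

We work in $\mathfrak C=G(\mathrm{Ord})$. The letters $A,B,C,D$ denote sets of ordinals.

**5.1 Definition.** 1) A map is *elementary* if it is a restriction of an automorphism of some $G(B)$ with $|B|\ge\kappa$.

2) A model $N\subseteq\mathfrak C$ is *nice* if it is an elementary image of some $G(A)$ with $|A|\ge\kappa$. It is *small* if it is nice of cardinality $\kappa$.

3) A pair of models $(N,M)$ is *standard* if it is isomorphic to some $(G(A),G(B))$ with $A\subseteq B$, $|A|\ge\kappa$ and $|B\setminus A|=|B|$. A *standard chain* is an increasing continuous chain whose successive pairs are standard.

**5.2 Claim.** *1) If $(N,M)$ is standard, every automorphism of $N$ extends to $M$. Hence elementary maps are closed under composition and can be extended to any larger domain.*

*2) Every isomorphism between nice models is elementary.*

*3) If $N\subseteq G(A)$ is nice and $(G(A),G(B))$ is as in 5.1(3), then $(N,G(B))$ is standard. In particular, nice models $N\subseteq M$ with $\|N\|<\|M\|$ form a standard pair.*

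*4) Every standard chain is isomorphic to a chain $\langle G(A_i)\rangle$ with $\langle A_i\rangle$ increasing continuous and $|A_{i+1}\setminus A_i|=|A_{i+1}|$. So any two of its members form a standard pair, and its isomorphism type is determined by the sequence of cardinalities.*

*5) Suppose $A\subseteq B$, $|A|\ge\kappa$ and $D\cap B=\emptyset$. If $f$ is an automorphism of $G(B)$ fixing $G(A)$, then $f\cup\mathrm{id}_{G(A\cup D)}$ is elementary.*

*Proof.* 1) Pass from $A$ to $B$ along a continuous chain with $|A_{\alpha+1}\setminus A_\alpha|=|A_\alpha|$. At each step use 4.2 with $n=1$.

2) We may assume the map goes from $G(A)$ onto $G(A')$. Compose it with a lift of a permutation of a larger set which takes $A'$ to $A$. Then use (1).

3) Write $N=g(G(A'))$, with $g$ an automorphism of $G(C)$. By (1) and closure under supports, we may assume $A\cup A'\subseteq C$ and $|C|=|A|$. Conjugating by a lift that fixes $G(A)$, we may assume $C\subseteq B$ and $|B\setminus C|=|B|$. Now extend $g$ to $G(B)$.

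4) Use (1) and lifts at successor steps.

5) Enlarge $B$ and $D$, using (1), so that $|B\setminus A|=|D|=\mu>|A|$. Choose increasing continuous sequences $\langle B_\alpha\rangle_{\alpha<\mu}$ and $\langle D_\alpha\rangle_{\alpha<\mu}$ with unions $B$ and $D$. We require that $B_0=A$, $D_0=\emptyset$, $f$ preserves each $G(B_\alpha)$, and
$$|B_{\alpha+1}\setminus B_\alpha|=|D_{\alpha+1}\setminus D_\alpha|=|A|+|\alpha|.$$

We build increasing continuous sets $T_\alpha$. Each consists of $B_\alpha\cup D_\alpha$ and $|A|+|\alpha|$ ordinals outside $B\cup D$. We also build increasing automorphisms $g_\alpha$ of $G(T_\alpha)$ which agree with $f$ on $G(B_\alpha)$ and fix $G(A\cup D_\alpha)$.

Start with the identity. At a successor step use 4.2 with $n=2$ twice, adding fresh ordinals each time. The first use has faces $T_\alpha$ and $B_{\alpha+1}$, and gives an automorphism of some $G(T')$. The second has faces $T'$ and $A\cup D_{\alpha+1}$. $\square_{5.2}$

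**5.3 Definition.** 1) For $N\subseteq M$ in $K^G_\mu$, let $N\trianglelefteq M$ if an isomorphism of $M$ onto a nice model maps $N$ onto a nice model. By 5.2(2), the choice of isomorphism does not matter.

2) For nice $M$, elements $a,b$ have the same *type over $M$* if some elementary map fixes $M$ and takes $a$ to $b$.

3) $\operatorname{tp}(a/M)$ is *based on* a small $N_0\subseteq M$ if $f\cup\{(a,a)\}$ is elementary for every isomorphism $f$ over $N_0$ between small submodels of $M$ containing $N_0$.

4) For nice $M\subseteq M'$, a type over $M'$ *does not fork over* $M$ if it is based on a small submodel of $M$.

The relation $\trianglelefteq$ is a partial order, is invariant under isomorphism, and satisfies coherence. It implies $\le_{\mathfrak K}$, by coherence in $\mathfrak K$.

By 5.2(2), an isomorphism of $N$ onto a nice model extends to an isomorphism of any given $M\trianglerighteq N$ onto a nice model. So $K^G_\mu$ has amalgamation. Its orbital types are the types just defined, since an elementary map of size $\mu$ extends to an automorphism of some $G(B)$ with $|B|=\mu$. It clearly has no maximal models.

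**5.4 Claim.** *Let $M$ be nice of cardinality $\mu>\kappa$.*

*1) (Stability.) There are at most $\mu$ types over $M$.*

*2) (Tameness.) A type over $M$ is determined by its restrictions to small submodels.*

*3) If $M=G(A)$ and $a\in G(A_0\cup D)$, where $A_0\subseteq A$, $|A_0|=\kappa$ and $D\cap A=\emptyset$, then $\operatorname{tp}(a/M)$ is based on $G(A_0)$.*

*4) Let $N_0\subseteq N_1\subseteq M$ be nice, with $N_0$ small and $(N_0,N_1)$ standard. Two types over $M$ which are based on $N_0$ and agree over $N_1$ are equal.*

*5) In $K^G_\mu$, non-forking satisfies invariance, monotonicity, uniqueness, extension, transitivity and symmetry. Non-forking extensions of non-algebraic types are non-algebraic.*

*Proof.* We may assume $M=G(A)$.

1) Fix a countably infinite $D$ disjoint from $A$. Any element can be moved into $G(A\cup D)$ by a lift fixing $M$.

2) Let $a,b\in G(A_0\cup D)$, with $A_0,D$ as in (3) and $D$ finite. Suppose an automorphism of some $G(B)$, with $B\supseteq A_0\cup D$, fixes $G(A_0)$ and maps $a$ to $b$. After conjugating by a lift that fixes $G(A_0\cup D)$, we have $B\cap A=A_0$. By 5.2(5), $a$ and $b$ have the same type over $M$.

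3) By 5.2(1) and (3), any $f$ as in 5.3(3) extends to an automorphism of $M$. Apply 5.2(5).

4) Let $N\supseteq N_0$ be a small submodel of $M$. Identify $(N_0,N_1)$ with some $(G(A_0),G(A_1))$. A lift then moves $N$ into $N_1$ over $N_0$. Both types are based on $N_0$, so they agree over $N$. Apply (2).

5) Invariance and monotonicity are immediate. Uniqueness follows from (4), after enlarging two bases to a common one.

For extension, let $p$ over $M$ be based on $N_0$, which exists by (3). Let $M'\supseteq M$ be nice of cardinality $\mu$. Take a small $N_1\subseteq M$ with $(N_0,N_1)$ standard. By 5.2 there is an isomorphism $h:M\to M'$ over $N_1$. Then $h(p)$ is based on $N_0$, and it extends $p$ by (4). It is non-algebraic if $p$ is.

Transitivity follows from extension and two uses of uniqueness.

For symmetry, suppose $M\trianglelefteq M_1$, $a_1\in M_1$, and $\operatorname{tp}(a_2/M_1)$ does not fork over $M$. Take $D_1$ disjoint from $A$, of size $\le\mu$, with $M_1\subseteq G(A\cup D_1)$. A lift over $M$ moves $a_2$ to some $b\in G(A\cup D_2)$, with $D_2$ finite and disjoint from $A\cup D_1$.

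By (3) and uniqueness, $b$ and $a_2$ have the same type over $M_1$. So we may assume $a_2=b$. Then $M_2=G(A\cup D_2)$ contains $a_2$. By (3), $\operatorname{tp}(a_1/M_2)$ does not fork over $M$. $\square_{5.4}$

*Proof of 0.3.* By 1.4, $F$ is stable. Now combine 4.1, 4.2, the remarks after 5.3, and 5.4. $\square_{0.3}$

## §6 Unions of chains and good frames

**6.1 Definition.** A cardinal $\nu\ge\kappa$ is *smooth* if every standard chain of length $<\nu^+$, consisting of nice models of cardinality $\nu$, has a nice union.

We use one consequence of $\square_\nu$ (see [CFM]). For each regular $\sigma\le\nu$ there is a stationary $S^*\subseteq\{\delta<\nu^+:\operatorname{cf}\delta=\sigma\}$ such that every limit $\beta<\nu^+$ has a club disjoint from $S^*$.

**6.2 Claim.** *If $\nu\ge\kappa$, $\square_\nu$ holds and $\nu$ is not smooth, then $\dot I(\nu^+,\mathfrak K)=2^{\nu^+}$.*

*Proof.* By passing to a club, we get a regular $\sigma\le\nu$ and a standard chain $\langle N_i:i\le\sigma\rangle$ in cardinality $\nu$ in which only $N_\sigma$ is not nice. By 5.2(3), choose a nice $N^+\supseteq N_\sigma$ of cardinality $\nu$ with $(N_i,N^+)$ standard for all $i<\sigma$. Since $\mathfrak K$ is an a.e.c., $N_\sigma\le_{\mathfrak K}N^+$.

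Take $S^*$ as above and let $S\subseteq S^*$. We build a $\le_{\mathfrak K}$-increasing continuous chain $\langle M_\alpha:\alpha<\nu^+\rangle$ of copies of $G(\nu)$ such that:

- (i) $(M_\alpha,M_\beta)$ is standard when $\alpha<\beta$ and $\alpha\notin S$;
- (ii) $(M_\delta,M_{\delta+1})\cong(N_\sigma,N^+)$ when $\delta\in S$.

After $\alpha\notin S$, take a standard extension.

At a limit $\beta$, consider a club of $\beta$ which avoids $S$ and starts at a given $\alpha\notin S$. The models indexed by it form a standard chain. So (i) persists, by 5.2(4).

At $\delta\in S$, take such a club of order type $\sigma$. By 5.2(4), the corresponding chain is isomorphic to $\langle N_i:i\le\sigma\rangle$. Use this isomorphism to attach a copy of $N^+$. Then (ii) holds, and (i) holds by the choice of $N^+$.

If $\delta\in S$ and $\beta>\delta+1$, then $(M_\delta,M_\beta)$ is not standard. Otherwise an isomorphism of $M_\beta$ onto a nice model would make both $M_\delta$ and $M_{\delta+1}$ nice. By (ii) and 5.2(2), $N_\sigma$ would then be nice.

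An isomorphism between two such unions matches their chains on a club. So $\bigcup_\alpha M_\alpha$ determines $S$ modulo the non-stationary ideal. Splitting $S^*$ into $\nu^+$ stationary sets gives $2^{\nu^+}$ non-isomorphic models. $\square_{6.2}$

**6.3 Hypothesis.** $\chi>\kappa$ has cofinality $\aleph_0$ and is a limit of smooth cardinals, and some cardinal above $\chi$ is smooth.

**6.4 Claim.** *If $N_0\subseteq N_1\subseteq\cdots$ are nice, with cardinalities strictly increasing to $\chi$, then $\bigcup_nN_n$ is nice.*

*Proof.* Let $\nu>\chi$ be smooth. Take a nice $N^+$ of cardinality $\chi$ containing the union. By 5.2 there are sets $A_0\subseteq A_1\subseteq\cdots\subseteq B$ and isomorphisms $h_n:G(B)\to N^+$ such that $h_n$ maps $G(A_n)$ onto $N_n$, and $h_{n+1}$ agrees with $h_n$ on $G(A_n)$. Take increasing sets $D_n$ disjoint from $B$, with $|D_0|=|D_{n+1}\setminus D_n|=\nu$.

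We choose elementary maps $e_n\supseteq h_n$ with domain $G(B\cup D_n)$. Given $e_n$, apply 5.2(5) to $h_n^{-1}h_{n+1}$ and compose with $e_n$. This shows that $h_{n+1}\cup(e_n\restriction G(A_n\cup D_n))$ is elementary. Let $e_{n+1}$ extend it.

The models $e_n(G(A_n\cup D_n))$ form a standard chain of nice models of cardinality $\nu$. So their union $M$ is nice. The maps $e_n\restriction G(A_n\cup D_n)$ unite to an isomorphism from $G(\bigcup_n(A_n\cup D_n))$ onto $M$. It is elementary by 5.2(2), and it maps $G(\bigcup_nA_n)$ onto $\bigcup_nN_n$. $\square_{6.4}$

**6.5 Claim.** *Let $\langle M_i:i<\delta\rangle$ be an increasing chain of nice models of cardinality $\chi$, where $\delta<\chi^+$ is a limit ordinal. Let $M$ be its union.*

*1) $M$ is nice.*

*2) Every type over $M$ does not fork over some $M_i$.*

*Proof.* We may assume $\delta$ is regular, so $\delta<\chi$. We first show:

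$(*)$ If $\nu\in[\delta,\chi)$ is smooth and $X\subseteq M$ has size $\le\nu$, then there is a standard chain $\langle N_i:i\le\delta\rangle$ of nice models of cardinality $\nu$, with $N_i\subseteq M_i$ for $i<\delta$ and $X\subseteq N_\delta$.

[Why? By 5.2(3), choose $N_{i+1}\subseteq M_{i+1}$ standard over $N_i$ and containing $X\cap M_i$. At limit steps use smoothness.]

1) By $(*)$, $M$ is the union of a chain as in 6.4.

2) By 5.4(3), $p=\operatorname{tp}(a/M)$ is based on some small $N\subseteq M$. Apply $(*)$ with $X=N$ and $\nu>\kappa$. By 5.2(2)–(4), we may assume that $N_i=G(A_i)$ and $M=G(A)$, with $\langle A_i:i\le\delta\rangle$ increasing continuous and $A_\delta\subseteq A$.

A lift fixing $N_\delta$ moves $a$ to some $b\in G(s\cup D)$, where $s\subseteq A_\delta$ is finite and $D\cap A=\emptyset$. Choose $i<\delta$ with $s\subseteq A_i$. By 5.4(3), $q=\operatorname{tp}(b/M)$ is based on a small submodel of $N_i$.

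Now $p$ and $q$ are based on a common small submodel of $N_\delta$, and they agree over $N_\delta$. So $p=q$, by 5.4(4). $\square_{6.5}$

*Proof of 0.4.* By 6.2, the members of $\mathbf C$ above $\kappa$ are smooth. So Hypothesis 6.3 holds.

Any $\trianglelefteq$-increasing continuous chain of length $<\chi^+$ in $K^G_\chi$ can be mapped onto a chain of nice models. Use 5.2(2) at successor steps and 6.5(1) at limits. So both union axioms follow from 6.5(1), and $(K^G_\chi,\trianglelefteq)$ is a $\chi$-a.e.c.

We check the definition of a good frame [Sh:h, II.2.1], taking all non-algebraic types as basic.

- Categoricity and the remarks after 5.3 give a superlimit model, amalgamation, joint embedding and no maximal models.
- Density of basic types is trivial, and stability is 5.4(1).
- Invariance, monotonicity, transitivity, uniqueness, symmetry and extension are 5.4(5).
- Local character is 6.5(2). Continuity follows from it and transitivity.
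- The remaining axiom, non-forking amalgamation, follows from the others [Sh:h, II §2]. $\square_{0.4}$

*Proof of 0.5.* If $0^\#$ does not exist, then $\square_\mu$ holds for every singular $\mu$, by Jensen's covering theorem and square in $L$. If (a) fails, then for every $\theta$ there is a singular $\mu=\mu^\theta$ with $\dot I(\mu^+,\mathfrak K)<2^{\mu^+}$. So $\mathfrak K$ has few models and $\mathbf C$ is unbounded. Apply 0.3 and 0.4, using the class of limit points of $\mathbf C$ above $\kappa$. $\square_{0.5}$
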